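# Minimization of weighted tree automata below Hopcroft's bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bottom-up deterministic weighted tree automaton $M$ with states $Q$ over a commutative semifield can be minimized in time $\mathcal O(|M|\log|Q|)$, which is the bound of Hopcroft's algorithm. We show that the logarithm only needs to be taken of a structural parameter. A strongly connected component is called merging if one step maps two of its states to a common state inside the component. Our algorithm minimizes every such automaton in expected time $\mathcal O(|M|\log 2s+|Q|\,\alpha(|Q|))$, where $s$ is the size of the largest merging component and $\alpha$ is the inverse Ackermann function. The output is always correct. In particular, permutation automata and reversible automata are minimized in almost linear time. For string automata over a fixed alphabet, $s$ can be measured in the minimal automaton instead of the input. Hence every deterministic automaton for a group language or a commutative language is minimized in almost linear time.

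## 1. Introduction

Programs that build automata from formulas or from data minimize their intermediate results repeatedly, so the cost of minimization matters. For deterministic string automata with $m$ transitions and $n$ states, the bound $\mathcal O(m\log n)$ of Hopcroft [Hop71] has stood since 1971. It was carried over to tree automata in [HMM09]. Hanneforth, Maletti, and Quernheim [HMQ18] reached the same bound for deterministic weighted tree automata (dwta) over commutative semifields by adapting the weight pushing of [Moh97, Eis03].

Whether the logarithm is necessary is a long-standing question. Hopcroft's algorithm needs it already on a single unary cycle [BC04, CRS08], and partition refinement algorithms in general cannot avoid it [GMV23]. Linear time is known for acyclic automata [Rev92], unary automata [PTB85], automata whose cycles are pairwise disjoint [AZ08], and Wheeler automata, whose states come with a compatible order [ACP22]. To our knowledge, no better bound than Hopcroft's has been published even for automata given by two permutations.

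In this contribution we minimize an arbitrary dwta $M$ with states $Q$ in expected time
$$\mathcal O\bigl(|M|\log 2s+|Q|\,\alpha(|Q|)\bigr),$$
where $s$ is the number of states of the largest merging component, and $s=1$ if there is none. The bound never exceeds that of [HMQ18], and it is asymptotically smaller whenever $s=|Q|^{o(1)}$. It is almost linear for the first three classes above and for all permutation and reversible automata, however large their components are. The improvement applies to unweighted string automata as well. We do not settle the general question: if a merging component has $|Q|^{\Omega(1)}$ states, then our bound equals Hopcroft's.

As in [Rev92, Mau00, DPP04, AZ08], we process the components from the sinks backwards. Two obstacles arise. First, a component can be equivalent to part of a much larger component that was treated earlier. Almeida and Zeitoun [AZ08] recognize this situation for simple cycles by string matching. We recognize it for arbitrary components by binary search, in the way a pattern is located in a suffix array [MM93]. The main point is that one comparison takes time linear in the new component alone.

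Secondly, a large component without merging has to be minimized without the logarithm. Here we follow the images of a single set of states, as is done when searching for blocks of permutation groups [SS94]. We glue each image to its origin, so that it never has to be computed again. Most tests are only performed on a random sample and are verified together afterwards. The result does not depend on the random choices, which also lets us recognize isomorphic components.

## 2. Preliminaries

Logarithms are binary. We use a random access machine with words of logarithmic length and access to random words. All our algorithms are always correct, and run-times are expectations over the random choices for a worst-case input. We rely on the following standard tools.

- Dictionary operations take constant expected time [CW79]. With tries, we can thus give equal integer names to equal sequences in linear time.
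- Sequences of total length $N$ with entries of size $\mathcal O(N)$ can be sorted lexicographically in time $\mathcal O(N)$ [AHU74].
- Range minima in an array can be found in constant time after linear preprocessing [BF00].
- In a union-find forest with union by size and path compression, a tree with $z$ nodes has depth at most $\log z$, and $\mathcal O(n)$ operations on $n$ nodes take time $\mathcal O(n\,\alpha(n))$ [Tar75].

A *colored automaton* $A$ has a finite set $V$ of states, a partial transition function $(q,a)\mapsto qa$, and a color $\kappa(q)$ for each state. Labels and colors are positive integers, and states of equal color have the same outgoing labels. The transitions of each state are listed by increasing label. The size $\|A\|$ is the number of states plus the number of transitions. We call $A$ *compact* if its labels and its colors each form an initial segment of the positive integers. Isomorphisms preserve labels and colors.

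We let $\kappa(qw)=0$ if $qw$ is undefined. Two states are *equivalent*, written $p\sim q$, if $\kappa(pw)=\kappa(qw)$ for all words $w$. This is the coarsest *congruence*, i.e., the coarsest equivalence relation that respects colors and transitions. A *class* is always a class of $\sim$, and a union of classes is *saturated*. Words are ordered by $<$, first by length and then lexicographically.

A *component* is a strongly connected component. Its *exits* are the transitions that leave it.

**Definition 2.1.** A component $C$ is *merging* if $pa=qa\in C$ for some label $a$ and distinct $p,q\in C$. Otherwise it is *injective*. We write $s(A)$ for the largest number of states of a merging component, and $s(A)=1$ if there is none.

A *dwta* $M=(Q,\Sigma,\mu,F)$ consists of states $Q$, a ranked alphabet $\Sigma$, final states $F\subseteq Q$, and a partial map $\mu$ that assigns to $\sigma(q_1,\dots,q_k)$ a target state and a nonzero weight of a commutative semifield. A tree that evaluates to a final state has the product of the used weights as its weight, and all other trees have weight $0$. A transition of rank $k$ contributes $k+2$ to the size $|M|$. We assume that useless states have been removed, which takes linear time, so $|Q|\le|M|$. We also assume that semifield operations take constant time and that weights can serve as dictionary keys.

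The *graph* of $M$ has the states $Q$. For every transition $\sigma(q_1,\dots,q_k)\to q$ and every $1\le i\le k$, it has an edge from $q_i$ to $q$ with the label $\sigma(q_1,\dots,q_{i-1},\Box,q_{i+1},\dots,q_k)$. We define $s(M)$ by applying Definition 2.1 to this graph. For string automata, whose symbols have rank at most $1$, it is the usual transition graph.

**Lemma 2.2.** Minimizing $M$ reduces in time $\mathcal O(|M|)$ to computing $\sim$ for two compact colored automata, both of which have the graph of $M$. The second relation refines the first, and its quotient has the graph of the minimal dwta.

*Proof.* By [HMQ18, Section 5 and Algorithm 2], a minimal equivalent dwta is obtained in time $\mathcal O(|M|)$ plus the time for two computations of a coarsest congruence that respects $F$. The first is for $M$ without its weights. Then the weights are pushed, which does not change the graph. The second is for the unweighted automaton in which each pushed weight is part of the input symbol, and its classes are the states of the result.

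An equivalence relation is a congruence of a tree automaton exactly if it is respected by changing one argument at a time. So for the first computation we color a state by its finality and its outgoing labels. For the second we add the pushed weight to each label in the color.

To name the labels, we insert $\sigma q_1\cdots q_k$ into one trie and $q_k\cdots q_1$ into another. Each label is then a pair of trie nodes, so all labels and colors are named in time $\mathcal O(|M|)$. ∎

## 3. Sorting and searching

First we provide the tools for merging components. For $p\not\sim q$, let $\operatorname{sw}(p,q)$ be the least word $w$ with $\kappa(pw)\ne\kappa(qw)$. Both $pw$ and $qw$ are defined, since equal colors imply equal outgoing labels. We write $p\prec q$ if $\kappa(pw)<\kappa(qw)$. This is the lexicographic order of the sequences $(\kappa(qw))_w$, so it orders the classes linearly.

The next lemma uses the level-wise form of Hopcroft's method [CC82, SMJ16]. We include a proof because we also need the order and the dependence on the number of classes.

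**Lemma 3.1.** If $A$ has $r$ classes, then in time $\mathcal O(\|A\|\log 2r)$ we can list the classes in the order $\prec$ and build a structure that returns $|\operatorname{sw}(p,q)|$ in constant time.

*Proof.* Let $P_i$ be the partition by agreement on all words of length at most $i$, and let $P_{-1}=\{V\}$. We keep the states in an array in which the blocks of $P_i$ are segments in the order $\prec$. The partition $P_0$ is obtained by sorting the at most $r$ colors.

The *mass* of a state is one plus its in-degree. Whenever a block is divided, we mark all its parts except one of largest mass. Two states $p,q$ of a block of $P_i$ have their $a$-successors in a common block of $P_{i-1}$. Hence they stay together in $P_{i+1}$ if and only if
$$pa\in X\iff qa\in X$$
for all labels $a$ and all marked blocks $X$ of $P_i$. The parts are therefore found by traversing the transitions into marked blocks. We stop when no block is marked.

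Next we sort the parts of each divided block. Two parts are compared on representatives $p,q$. If $a$ is the least label for which $pa$ and $qa$ lie in different blocks of $P_i$, then $\operatorname{sw}(p,q)=a\operatorname{sw}(pa,qa)$, so the order of these two blocks decides. After all comparisons we rearrange the segments. The states of a block that were not met in the traversal form a single part, so one swap for each state that was met suffices. Each new boundary receives the value $i+1$, and the boundaries of $P_0$ have the value $0$. In the end, $|\operatorname{sw}(p,q)|$ is the least value between $p$ and $q$.

A block of out-degree $d$ with $k\ge2$ parts is sorted in time $\mathcal O((d+1)(k-1)\log 2r)$. The terms $(d+1)(k-1)$ sum to at most $\|A\|$. All remaining work is proportional to the total mass of the marked blocks. Let $W_1,\dots,W_r$ be the masses of the classes and $W=\|A\|$ their sum. A state of the $j$-th class is marked at most $\log(W/W_j)$ times, and $\sum_j W_j\log(W/W_j)\le W\log r$ by concavity. ∎

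> *For the rest of this section, let the states of $A$ be a disjoint union $C\cup D$. No transition leaves $D$, the states of $D$ are pairwise inequivalent, and Lemma 3.1 has been applied to $D$. All of $C$ is reachable from $c_0\in C$. We let $\|C\|$ count the states of $C$ and their outgoing transitions.*

We want to compare $c_0$ with a state $r\in D$. The word $\operatorname{sw}(c_0,r)$ can be far longer than $\|C\|$, so we cannot afford to follow it. Instead we traverse $C$ once, in the spirit of the equivalence test of [HK71], and let $D$ supply the rest of the word.

For $c\in C$, let $u_c$ be the least word with $c_0u_c=c$. These words form a breadth-first search tree. Let $g(c)=ru_c$ where this is defined, and let $g(d)=d$ for $d\in D$.

**Definition 3.2.** There are two kinds of *candidates* for $r$.

1. If $c\in C$, the state $g(c)$ is defined, and $\kappa(c)\ne\kappa(g(c))$, then $u_c$ is a candidate. It is *low* if $\kappa(c)<\kappa(g(c))$.
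2. Let $ca=c'$ with $c\in C$ be a transition outside the search tree. If $x=g(c)a$ and $y=g(c')$ are defined and different, then $u_c\,a\operatorname{sw}(y,x)$ is a candidate. It is *low* if $y\prec x$.

**Lemma 3.3.** If $c_0\sim r$, then there is no candidate. Otherwise $\operatorname{sw}(c_0,r)$ is the least candidate, and it is low if and only if $c_0\prec r$.

*Proof.* We first show that for every candidate $z$ some word $w\le z$ distinguishes $c_0$ and $r$. This is clear for the first kind. For the second kind, let $v=\operatorname{sw}(y,x)$. The value $\kappa(c'v)$ differs from $\kappa(xv)$ or from $\kappa(yv)$. In the former case $z$ distinguishes $c_0$ and $r$. In the latter case $c'\ne y$, so $c'\in C$, and $u_{c'}v$ distinguishes them. This word is smaller than $z$ because $u_{c'}<u_ca$.

It remains to show that $w=\operatorname{sw}(c_0,r)$ is a candidate with the stated property. This is clear if $w=u_c$ for some $c$. Otherwise $w=u_cav$, where $ca=c'$ is the first transition outside the tree, and $x=g(c)a$ is defined.

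We claim that $y=g(c')$ is defined and that $\kappa(yv')=\kappa(c'v')$ for all $v'\le v$. This is trivial for $c'\in D$. For $c'\in C$ it holds because the words $u_{c'}v'$ are smaller than $w$. Likewise $\kappa(xv')=\kappa(c'v')$ for all $v'<v$, whereas $\kappa(xv)\ne\kappa(c'v)$. Thus $v=\operatorname{sw}(y,x)$, and $w$ is a candidate. Finally, $\kappa(c_0w)=\kappa(yv)$ and $\kappa(rw)=\kappa(xv)$, so it is low exactly if $c_0\prec r$. ∎

**Theorem 3.4.** In time $\mathcal O(\|C\|\log 2|D|)$ we can find the state of $D$ that is equivalent to $c_0$, or determine that there is none.

*Proof.* For a given $r$, we obtain $g$ and the lengths of all candidates in time $\mathcal O(\|C\|)$ by Lemma 3.1, without writing the candidates down. Call $u_c$ the *stem* of a candidate of the first kind, and $u_ca$ the stem of one of the second kind. Among candidates of equal length, no stem is a prefix of another. Indeed, a stem of the first kind has the full length, and a stem of the second kind has left the tree.

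Consequently, the least candidate is the first one of minimal length that is met in a depth-first traversal of the tree by increasing labels. By Lemma 3.3 we can thus compare $c_0$ with $r$ in time $\mathcal O(\|C\|)$. Binary search in $D$ completes the proof. ∎

**Example 3.5.** Let $D=\{0,1,2\}$ with labels $a<b$, where $ia=(i+1)\bmod 3$ and $ib=0$. Let $\kappa(0)=2$ and $\kappa(1)=\kappa(2)=1$, so that $1\prec2\prec0$. Let $C=\{c_0,c_1\}$ with $\kappa(c_0)=1$, $\kappa(c_1)=2$, and
$$c_0a=2,\qquad c_0b=c_1,\qquad c_1a=c_0,\qquad c_1b=c_1 .$$
For $r=2$ the candidates are $a$ and $baa$. The least one is low, so $c_0\prec2$. For $r=1$ there is no candidate, so $c_0\sim1$.

## 4. Injective automata

Now we turn to injective components. An algorithm that selects a set of states is *canonical* if its output does not depend on the random choices and every isomorphism between two inputs maps one output to the other. Our goal is to select one class canonically. The other classes are then obtained as its images.

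**Lemma 4.1.** Let $A$ be strongly connected and injective. If $X$ is a class and $a$ is one of its outgoing labels, then $Xa$ is a class. Moreover, $A/{\sim}$ is injective.

*Proof.* The label $a$ maps $X$ injectively into a class $Y$, so $|X|\le|Y|$. By strong connectivity all classes have the same size, so $Xa=Y$. A second class with the image $Y$ would contradict injectivity. ∎

We call a compact, strongly connected automaton *symmetric* if two conditions hold. There is an involution $a\mapsto\bar a$ on its labels such that $pa=q$ implies $q\bar a=p$. Moreover, the color of each state is the lexicographic rank of its list of outgoing labels.

A compact, strongly connected, injective automaton is made symmetric in linear time. We add the reverse of every transition with a new label, and we represent each color by a loop with a new label $a=\bar a$. By Lemma 4.1 this does not change $\sim$.

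> *Until Theorem 4.5, let $A$ be symmetric with $n$ states and $m\ge n$ transitions, and let $\ell=\lceil\log(n+1)\rceil$.*

Saturated sets are closed under Boolean operations and under preimages of labels. In $A$ they are also closed under images, because $Xa=\{q\mid q\bar a\in X\}$. The next lemma shows that any nonempty saturated set can replace the whole state set.

**Lemma 4.2.** Let $B\ne\emptyset$ be saturated. In time $\mathcal O(m)$ we can construct a symmetric automaton $A[B]$ with states $B$ and $m$ transitions whose classes are the classes of $A$ inside $B$. The construction commutes with isomorphisms.

*Proof.* Let $w_q$ be the least word that leads from $q$ into $B$, and let $\rho(q)=qw_q$. The pair $(\rho(q),w_q)$ determines $q$. For each transition $pa=q$ of $A$ we create a transition from $\rho(p)$ to $\rho(q)$ with the label $(w_p,a,w_q)$. The result is deterministic and strongly connected, and $(w_q,\bar a,w_p)$ serves as the reverse label.

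Since $B$ is saturated, $p\sim p'$ implies $w_p=w_{p'}$ and $\rho(p)\sim\rho(p')$. Let $b,b'\in B$ be equivalent in $A$, and let $\rho(p)=b$. Following $w_p$ backwards from $b'$ gives a state $p'\sim p$ with $\rho(p')=b'$. Hence every transition of $b$ in $A[B]$ is matched by a transition of $b'$ with the same label and an equivalent target. So $b$ and $b'$ are equivalent in $A[B]$.

Conversely, relate $p$ and $p'$ if $w_p=w_{p'}$ and the states $\rho(p)$ and $\rho(p')$ are equivalent in $A[B]$. If $pa=q$, then $\rho(p')$ has a transition with the label $(w_p,a,w_q)$. It must come from $p'$, so $p'a$ is defined and related to $q$. This relation is thus a congruence of $A$.

The first letter of $w_q$ is the least label that decreases the distance to $B$. Hence breadth-first search yields a trie of the reversed words. We sort its edges by label, number its nodes in preorder, and replace each new label by its rank using radix sort. ∎

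Algorithm 1 finds a small saturated set. It partitions the states into lists, called *clusters*, and it partitions the clusters into *types*. All clusters of a type have the same length. The *cell* $T[i]$ is the set of the $i$-th states of the clusters of type $T$. One type is *active*.

Cells are numbered by a fixed rule: the initial cells by color, and later cells in the order of their creation. When cells are divided, we proceed by increasing position and number the active part first.

---

**Algorithm 1.** Shrink: compute a class or a saturated set with at most $\ell^3$ states.

```
1  make each state a cluster and each color a type
2  let the active type T be the type of the least color
3  while T has more than ℓ³ clusters do                        // one round
4    for i = 1, 2, ... up to the current length of T do
5      for each outgoing label a of T[i] in increasing order do
6        partition the states q of T[i] by the cell of qa      // test
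7        if there are several parts then                       // split
8          take a smallest part (ties: least number of the cell of qa)
9          make the clusters that meet it a new active type T; go to 3
10       else if the cell belongs to a type U ≠ T then         // grow
11         for each q in T[i], remove the cluster of qa from U
             and append it to the cluster of q
12       else do nothing                                       // keep
13   return T[1] and report that it is a class
14 return T[1]
```

---

**Lemma 4.3.** Algorithm 1 is canonical. It returns a class in Line 13, or a nonempty saturated set with at most $\ell^3$ states in Line 14.

*Proof.* We maintain two invariants.

(I1) Every cell is saturated.

(I2) For each type and all positions $i,j$, there is a word that maps the $i$-th state to the $j$-th state in every cluster of this type.

Both hold initially. In a split, the chosen part $Y$ is the intersection of $T[i]$ with the preimage of a cell, so it is saturated. By (I2), the cells of the new type are images of $Y$. They are therefore saturated, and so are their complements in the old cells.

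In a grow step, $Y=T[i]a$ is a saturated subset of a cell $U[j]$. Since $a$ is injective, distinct active clusters receive distinct clusters of $U$. The appended cells are images of $Y$, so (I1) follows as before. For (I2) we join the words for $T$ and $U$ by $a$ or $\bar a$.

Each split at least halves the number of active clusters, so the algorithm terminates. Suppose that it reaches Line 13. During the last round the cells of $T$ did not change, apart from new cells being added. Hence every label maps each cell of $T$ on which it is defined into a single cell of $T$. By strong connectivity these cells cover $V$, so they form a congruence. By (I1) they are exactly the classes.

All choices depend only on labels, sizes, positions, and cell numbers, so the algorithm is canonical. ∎

A direct implementation can inspect nearly all transitions in each of $\log n$ rounds. We avoid this as follows.

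**Proposition 4.4.** The output of Algorithm 1 can be computed in time $\mathcal O(m+n\,\alpha(n))$.

*Proof.* Let $\beta$ be the number of active clusters in a round. There are at most $\ell$ rounds, and $\ell^3<\beta\le n/2^j$ in round $j=0,1,\dots$. Each test concerns $\beta$ transitions that no other test of the round concerns. So a round has at most $m/\beta$ tests.

*Representation.* Each cluster is stored as a linked list and as a union-find tree whose root knows the type. Every node carries an offset such that its position is the sum of the offsets on its path to the root. Offsets are updated at constant cost per changed pointer. Thus we find the cell of a state by ascending. The active roots are kept in an array.

We also have to find the $i$-th state of a given cluster. For this purpose, every node $x$ has a growing array. Whenever a node $y$ obtains the parent $x$, by linking or by compression, we append $y$ to this array and store its index in $y$. Old entries are simply left in place. The *address* of a node is the sequence of indices on the path from the root to it.

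We will ensure that all clusters of a type have identical trees, including the indices. The address of the $i$-th state of one cluster then lets us descend to the $i$-th state of any other cluster of that type. During a round we walk along the list of one active *reference cluster*, which provides these addresses.

*Full tests.* A full test descends to the $i$-th state $q$ of every active cluster and ascends from $qa$, without modifying the trees. If it results in a grow step, then for each $q$ we compress both paths and link the two roots by size, preferring the active root on ties. The same operations take place in all active clusters, so their trees remain identical. No other operation changes a tree.

The cost of such a test is proportional to that of its union-find operations. There are fewer than $n$ links in total and two compressions per link. Hence all full tests that result in a grow step cost $\mathcal O(n\,\alpha(n))$.

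Every cluster has length at most $n/\beta$. Indeed, a cluster with several states attained its length when at least $\beta$ clusters of that length were active. A full test that results in a split thus costs $\mathcal O(\beta\log(2n/\beta))\subseteq\mathcal O(\sqrt{n\beta})$. There is at most one per round, so these costs sum to $\mathcal O(n)$.

*Sampled tests.* Each test begins by locating $qa$ for the reference cluster. If its cell $Z$ does not belong to $T$, then we perform the full test. Otherwise we draw $\lceil\beta/\ell^2\rceil$ active clusters independently and uniformly and locate their targets. If one of them is outside $Z$, then we perform the full test. If all are in $Z$, then we assume the outcome "keep" and record the claim $T[i]a\subseteq Z$.

Every full test thus results in a split or a grow step and has been paid for above. The sampling costs $\mathcal O(\beta/\ell)$ per test, $\mathcal O(m/\ell)$ per round, and $\mathcal O(m)$ in total. These bounds hold even if some claims are false.

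*Verification.* Cells are only ever divided, so all cells of the run form a forest, which we maintain explicitly. A round creates at most four cells for each position of its final active type, and these have the outgoing labels of that position. The number of pairs of a cell and one of its outgoing labels is therefore at most $m+\sum 4m/\beta=\mathcal O(m)$.

After the run we number the leaves of this forest in depth-first order, so that every cell corresponds to an interval. For each pair $(Y,a)$ we compute the least and the greatest number of a leaf that meets $Ya$. For leaves we scan the transitions, and for inner cells we combine the values of the children. A claim $Ya\subseteq Z$ is true exactly if both numbers lie in the interval of $Z$. All claims are thus checked in time $\mathcal O(m)$.

If all claims are true, then we have executed Algorithm 1 faithfully. Otherwise we repeat the run up to the first false claim, reusing the earlier claims, and perform the full test there. It results in a split. If at most $\ell^3$ clusters remain active, then we return $T[1]$, exactly as Algorithm 1 does. If more remain, then we discard the attempt and start again.

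*Number of attempts.* An attempt is discarded only if its first deviation from the faithful run is at a split whose smallest part has more than $\ell^3$ states. At such a test, more than $\ell^3$ clusters disagree with the reference cluster. The sample misses all of them with probability at most
$$(1-\ell^3/\beta)^{\beta/\ell^2}\le e^{-\ell}.$$
The faithful run has at most $\ell$ splits, so an attempt is discarded with probability at most $\ell e^{-\ell}<1/2$. We therefore expect fewer than two attempts. ∎

**Theorem 4.5.** Let $A$ be a compact, strongly connected, injective automaton with $n$ states. In time $\mathcal O(\|A\|+n\,\alpha(n))$ we can compute all classes and select one of them canonically.

*Proof.* We make $A$ symmetric. Then we apply Proposition 4.4 followed by Lemma 4.2, and we repeat these two steps once. If a class is reported on the way, then we select it. Otherwise we have an automaton of size $\mathcal O(\|A\|)$ with $\nu\le\lceil\log(\ell^3+1)\rceil^3$ states, whose classes are classes of $A$.

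Each label defines a partial map on these $\nu$ states. Among labels with the same map we retain only the least one. This takes linear time and does not change the classes. The remaining size is at most $(\nu+1)^{\nu+1}=n^{o(1)}$. Hence Lemma 3.1 finds the $\prec$-least class in time $\mathcal O(n)$, and we select it. All steps are canonical.

Finally, we explore $A$ from the selected class. For each known class $X$ and outgoing label $a$, we follow $a$ from one member of $X$. If the target is not yet in a known class, then we add the class $Xa$, as justified by Lemma 4.1. This takes time $\mathcal O(\|A\|)$. ∎

## 5. Minimization

Next we combine the two tools.

> *In this section, let $A$ be an arbitrary compact colored automaton with $n$ states, and let $[q]$ be the class of $q$.*

The *height* of a component of $A/{\sim}$ is $0$ if it has no exits. Otherwise it is one more than the largest height of a component that is entered by one of its exits. For a component $C$ of $A$, all classes $[q]$ with $q\in C$ lie in one component $D_C$ of $A/{\sim}$. We give $C$ and its states the height of $D_C$, and we give an exit the height of its target.

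**Definition 5.1.** A component $C$ is *attached* if one of its exits leads to a state whose class is in $D_C$. Otherwise it is *fresh*. The *local automaton* $\widehat C$ consists of $C$ and its internal transitions. The color of $q$ in $\widehat C$ consists of $\kappa(q)$ and the list of the pairs $(a,[qa])$ for the exits at $q$.

Local automata of components of $A/{\sim}$ are defined in the same way. All local colors are named through one dictionary.

**Lemma 5.2.** Let $C$ be a component of $A$.

1. If $C$ is fresh, then $q\mapsto[q]$ induces an isomorphism from $\widehat C/{\sim}$ onto $\widehat{D_C}$. The height of $C$ is one more than the largest height of its exits, or $0$ if it has none.
2. If $C$ is attached, then every exit of largest height leads to a state whose class is in $D_C$.
3. Every component of $A/{\sim}$ equals $D_C$ for some fresh $C$. Moreover, $s(A/{\sim})\le s(A)$.

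*Proof.* Let $C$ be fresh. A transition from $q\in C$ with label $a$ is an exit if and only if $[qa]\notin D_C$. So $q\mapsto[q]$ maps $\widehat C$ to $\widehat{D_C}$ and preserves colors and transitions. It is onto because $D_C$ is strongly connected. States that are equivalent in $\widehat{D_C}$ are also equivalent in $A/{\sim}$, and hence equal. This gives the isomorphism, and the statement about heights follows.

For the second item, the class of each exit target lies in $D_C$ or in a component of smaller height. At least one lies in $D_C$.

For the third item, let $D$ be a component of $A/{\sim}$. Among the components $C$ with $D_C=D$, choose one from which no other is reachable. It is fresh, so $|D|\le|C|$. If $C$ is injective, then so is $D$ by Lemma 4.1. ∎

Algorithm 2 constructs $A/{\sim}$ by increasing height. A component is *ready* once the classes of all its exit targets are known. Readiness is tracked by a counter for each component.

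---

**Algorithm 2.** Overall structure of the minimization algorithm.

```
1  L ← the components of A without exits
2  while L is not empty do                       // phases h = 0, 1, 2, ...
3    minimize the local automaton of each C in L // Lemma 3.1, Theorem 4.5
4    identify isomorphic results, add them to the output with height h,
       and assign the classes of the states of all C in L
5    L ← ∅
6    while there is an untreated ready component C do
7      let D be the output component entered by a highest exit of C
8      if a state of C is equivalent to a state of D then   // Theorem 3.4
9        assign the classes of the states of C
10     else add C to L
```

---

**Theorem 5.3.** Algorithm 2 computes $A/{\sim}$ in time $\mathcal O(\|A\|\log 2s(A)+n\,\alpha(n))$.

*Proof.* We claim that at the start of phase $h$ the classes of exactly the states of height below $h$ are known, and $L$ consists of the fresh components of height $h$. This holds for $h=0$.

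Two fresh components have the same component in $A/{\sim}$ exactly if their minimized local automata are isomorphic. One direction is Lemma 5.2(1). For the other, an isomorphism preserves $\kappa$, the internal transitions, and the classes of the exit targets, so it relates equivalent states. By Lemma 5.2(3), Line 4 thus creates precisely the components of height $h$.

A component that becomes ready in this phase has a highest exit of height $h$. By Lemma 5.2, it is either attached with $D_C=D$ or fresh of height $h+1$. Line 8 distinguishes these two cases. By induction along a topological order, all attached components of height $h$ become ready in this phase. Then so do all fresh components of height $h+1$. This proves the claim and the correctness.

We now implement the steps. Let $s=s(A)$. As before, $\|C\|$ includes the exits of $C$.

*Line 3.* If $C$ is merging, then $|C|\le s$, and Lemma 3.1 takes time $\mathcal O(\|C\|\log 2s)$. Otherwise we use Theorem 4.5, which requires compact inputs. We obtain them for the whole phase at once. We number the labels and colors that occur in the phase consecutively, bucket sort all their occurrences, and replace them by their ranks within each automaton. This takes time linear in the total size of $L$, and isomorphic automata remain isomorphic.

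*Line 4.* We select a state in each minimized local automaton. If this automaton is merging, then it has at most $s$ states, and we take its $\prec$-least state by Lemma 3.1. We keep the resulting search structure. The injective ones are made compact together, as above, and Theorem 4.5 selects a class, which is now a single state.

In both cases isomorphic automata obtain corresponding states. We number the states by breadth-first search from the selected state and write down the colors and transitions with their original names. Two such sequences are equal exactly if the automata are isomorphic, and a trie groups them in linear time.

*Lines 8 and 9.* We form a colored automaton on $C\cup D$ without copying $D$. On $D$ it equals $\widehat D$. The states of $C$ keep their internal transitions. An exit whose target has its class in $D$ becomes a transition to this class, and the other exits are recorded in the colors as in Definition 5.1.

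If $D_C=D$, then $q\mapsto[q]$ preserves colors and transitions, so $q$ and $[q]$ are equivalent in this automaton. Conversely, if $q\in C$ and $r\in D$ are equivalent in this automaton, then $[q]=r$. So it suffices to search there.

If $D$ is merging, then $|D|\le s$ by Lemma 5.2(3), and Theorem 3.4 takes time $\mathcal O(\|C\|\log 2s)$. If $D$ is injective, then let $c$ and $a$ be the source and the label of the chosen exit. The only possible value of $[c]$ is the unique $a$-predecessor of $[ca]$ in $D$, which we look up in a dictionary. One traversal of $C$ propagates this value and checks all colors and transitions. In both cases, the class of one state yields the classes of all states of $C$ in time $\mathcal O(\|C\|)$.

Each component occurs at most once in Line 3 and at most once in Line 8. It therefore costs $\mathcal O(\|C\|\log 2s+|C|\,\alpha(|C|))$, and summation gives the bound. ∎

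Together with Lemma 2.2 we obtain our main result.

**Corollary 5.4.** For every dwta $M$ with states $Q$, we can compute an equivalent minimal dwta in expected time
$$\mathcal O\bigl(|M|\log 2s(M)+|Q|\,\alpha(|Q|)\bigr).$$

## 6. String automata

The parameter $s(M)$ depends on the input. It can be large even if the minimal automaton has no merging component. In this final section we remove this dependence for string automata over a small alphabet. We use the foldings of Stallings [Sta83], implemented with union-find as in [Tou06].

**Lemma 6.1.** If a compact colored automaton $A$ has $n$ states and at most $k\ge1$ labels, then $A/{\sim}$ can be computed in time $\mathcal O\bigl(kn\,(\alpha(n)+\log 2s(A/{\sim}))\bigr)$.

*Proof.* In the proof of Theorem 5.3, only Line 3 pays a logarithm for a merging component of the input. All other logarithms are paid for merging components of the output. We therefore only modify Line 3.

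Let $\approx$ be the least equivalence relation on $C$ such that
$$p\approx q\iff pa\approx qa$$
whenever both transitions belong to $\widehat C$. To compute it, we store for each block and each label one successor and one predecessor, if they exist. Uniting two blocks takes time $\mathcal O(k)$ and requests at most $2k$ further unions. The total time is $\mathcal O(k|C|\,\alpha(n))$.

If $\approx$ respects the colors of $\widehat C$, then it is a congruence. In this case $\widehat C/{\approx}$ is strongly connected and injective, and we apply Theorem 4.5 to it.

Otherwise $D_C$ is merging. Indeed, if it were injective, then the equivalence of $\widehat C$ would satisfy the displayed condition by Lemma 5.2(1). It would thus contain $\approx$, which would then respect the colors. So we can apply Lemma 3.1 to $\widehat C$, which has $|D_C|\le s(A/{\sim})$ classes. ∎

**Theorem 6.2.** Let $M$ be a deterministic weighted string automaton with states $Q$ over $k\ge1$ letters. An equivalent minimal automaton $M^*$ can be computed in expected time
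$$\mathcal O\bigl(|M|+k|Q|\,(\alpha(|Q|)+\log 2s(M^*))\bigr).$$

*Proof.* We apply Lemma 6.1 to the two automata $A_1$ and $A_2$ of Lemma 2.2. The quotient $A_2/{\sim}$ has the graph of $M^*$. The quotient $A_1/{\sim}$ is obtained by minimizing this graph with the colors of $A_1$. Hence $s(A_1/{\sim})\le s(M^*)$ by Lemma 5.2(3). ∎

**Corollary 6.3.** Over a fixed alphabet, every deterministic automaton with $n$ states that recognizes a group language or a commutative language can be minimized in expected time $\mathcal O(n\,\alpha(n))$.

*Proof.* We show that $s(M^*)=1$ in both cases. For a group language, each letter permutes the states of the minimal automaton. For a commutative language, the letters commute on these states. Suppose that $p$, $q$, and $pa=qa$ lie in one component, and choose words $u$ and $v$ with $pau=p$ and $pv=q$. Then $p=pau=qau=pvau=pauv=q$. ∎
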